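# Distributed nonlinear least squares without monotonicity: centralized efficiency at the optimal communication cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahu, Kar, Moura and Poor gave a distributed recursive estimator for constrained nonlinear least squares. It requires a global monotonicity condition, communicates at every time step, and is in general not efficient. We give a modified estimator that needs no monotonicity and only finite noise variance. Every agent attains the limit law and the law of the iterated logarithm of the centralized estimator, also on the boundary of the parameter set. We also determine how much communication is needed up to time $t$. The rate $t^{-1/2}$ costs $\Theta(\log t)$ bits, and efficiency is achievable with any budget that grows faster than $\log t$, but not with $O(\log t)$ messages.

## 1. The problem and previous results

There are $N\ge2$ agents on a connected undirected graph. At times $t=1,2,\dots$, agent $n$ observes
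$$y_n(t)=f_n(\theta)+\zeta_n(t)\in\mathbb R^{M_n},\qquad \theta\in\Theta\subseteq\mathbb R^M .$$
Symbols without the index $n$ denote stacked vectors. The $\zeta(t)$ are i.i.d. and centered, with covariance $R=\operatorname{diag}(R_n)\succ0$. Agent $n$ knows $\Theta$, $f_n$ and $R_n$, but not the other agents' models.

Let $\bar y(t)$ be the mean of the first $t$ observations. The benchmark is the centralized weighted least squares estimator [2],
$$\hat\theta_t\in\arg\min_{z\in\Theta}|R^{-1/2}(\bar y(t)-f(z))|^2 .$$

Our standing assumptions are the following.

* **(A1)** $\Theta$ is closed and convex. The point $\theta$ may lie on its boundary.
* **(A2)** $f$ is continuous on $\Theta$, and $f(z)\ne f(\theta)$ for $z\ne\theta$.
* **(A3)** Agent $n$ has a Borel matrix function $G_n(\cdot)$ on $\Theta$, the Jacobian of $f_n$ where that exists. It is continuous at $\theta$, and $f_n(z)=f_n(\theta)+G_n(\theta)(z-\theta)+o(|z-\theta|)$. Moreover,
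$$H:=\sum_nH_n\succ0,\qquad H_n:=G_n(\theta)^\top R_n^{-1}G_n(\theta).$$

For statements about mean squared error only, we also use:

* **(B)** $E|\zeta(1)|^p<\infty$ for some $p>2$, $f$ is uniformly continuous, and $\inf\{|f(z)-f(\theta)|:z\in\Theta,\ |z-\theta|\ge\delta\}>0$ for all $\delta>0$.

The conditions on $f$ in (B) follow from (A2) when $\Theta$ is compact.

### The theorem being improved

Theorems 4.1 and 4.2 of [1] concern an algorithm called CIWNLS, which transmits a real vector at every time step. They assume an interior $\theta$, Lipschitz $f$, more than two noise moments, a sufficiently large gain constant $a$, and
$$\sum_n(z-z')^\top G_n(z)^\top R_n^{-1}\big(f_n(z)-f_n(z')\big)\ge c_1|z-z'|^2\qquad(z,z'\in\Theta).\tag{M}$$
Theorem 4.1 gives an almost sure error $o(t^{-\tau})$ for every $\tau<1/2$. For bounded $\Theta$ and $C^1$ functions $f_n$, Theorem 4.2 gives asymptotic normality with covariance
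$$\frac{a}{2N}I+\frac14\Big(H-\frac N{2a}I\Big)^{-1}.$$
This exceeds the centralized covariance $H^{-1}$ unless $H=(N/a)I$. Reducing the gap is posed as a problem in [1]. The hypotheses of Theorem 4.2 imply (A1)–(A3) and (B), because (M) gives $|z-\theta|\le C|f(z)-f(\theta)|$.

Condition (M) cannot simply be dropped for CIWNLS. Take $f_1=\cos$, $f_2=\sin$, $\Theta=[0,7\pi/4]$, $\theta=\pi/12$ and $|\zeta_n|\le1/4$. At the point $7\pi/4$, both innovations $f_n'\cdot(y_n-f_n)$ are always positive. Agents started there never move.

### Other results

To our knowledge, the best results in each direction are these.

* **Efficiency** is known for linear models [3] and for unconstrained natural exponential families [4], with matrices exchanged at every step. It is also known for convex objectives with linear constraints [5], with communication at every step.
* **Non-monotone models** are treated in [6] by inverting a global model map that every agent must know.
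* **Communication.** CREDO [7] and its nonlinear version CREDO-NL [8] reach mean squared error $O(1/t)$ with $t^{1/2+\varepsilon}$ real-vector transmissions. The one-bit scheme [9] for linear models uses polynomially many bits.
* **With a central server,** efficient local SGD for strongly convex losses [10] uses more than $\sqrt t$ rounds. Logarithmic bit budgets are known to give order-optimal regret in linear and convex problems [11].

Our contributions are the removal of (M) with only local model knowledge, exact centralized asymptotics at every point of $\Theta$, and matching upper and lower bounds on communication.

## 2. The algorithm

**Weights.** For neighbors $n,l$ with degrees $d_n,d_l$, put $W_{nl}=1/(2\max(d_n,d_l))$. The other off-diagonal entries are zero, and the diagonal makes each row sum to one. Then $0\preceq W\preceq I$.

**Schedule.** Fix nondecreasing integers $1\le h_m\le m$. *Epoch* $m\ge1$ is the time interval $(2^m,2^{m+1}]$. It has $h_m$ *rounds*, at the times $2^m+\lfloor i2^m/h_m\rfloor$ for $1\le i\le h_m$. The gain and the quantization mesh are
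$$\gamma_m=h_m^{-1/2},\qquad q_m=2^{-m/2}/h_m .$$

**Restart points.** Enumerate $\mathbb Q^M$ as $\rho_0,\rho_1,\dots$ with $|\rho_i|\le2^i$. Let $P_\Theta$ be the Euclidean projection, and put $z_j=P_\Theta\rho_i$ when $j$ is an odd multiple of $2^i$. Then $|z_j|=O(j)$, and $(z_j)$ visits each neighborhood of $\theta$ with bounded gaps.

**State.** Agent $n$ keeps its running mean $\bar y_n$, an estimate $x_n$, an older estimate $x_n^o$, a quantized copy $\tilde x_n$, the sum $s_n=\sum_lW_{nl}\tilde x_l$, a counter $j_n$ and an age $a_n$. This is $O(M+M_n)$ numbers. Initially $x_n=x_n^o=z_1$, $\tilde x_n=0$ and $j_n=a_n=1$.

Put $B_n(z)=G_n(z)^\top R_n^{-1}$ and $\operatorname{clip}(v)=v/\max(1,|v|)$. In a round at time $t$ of epoch $m$, each agent performs the following steps.

1. **Exchange.** Round $(x_n-\tilde x_n)/q_m$ to a nearest integer vector $v_n$. Broadcast $(v_n,j_n)$ and set $\tilde x_n\leftarrow\tilde x_n+q_mv_n$. Update $s_n$ from the messages. Replace $j_n$ by the largest counter among agent $n$ and its neighbors.
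2. **Test** (first round of the epoch only). Check whether
$$|\bar y_n(t)-f_n(x_n)|+|x_n-s_n|+|x_n-x_n^o|\le a_n^{-2}.\tag1$$
If the test fails, increase $j_n$ by one. In either case set $x_n^o\leftarrow x_n$.
3. **Update.**
$$x_n\leftarrow P_\Theta\Big[s_n+\gamma_m\operatorname{clip}\big(B_n(x_n)(\bar y_n(t)-f_n(x_n))\big)\Big].\tag2$$
4. **Restart** (last round only). If $j_n$ changed during this epoch, set $x_n,x_n^o\leftarrow z_{j_n}$ and $a_n\leftarrow1$. Otherwise increase $a_n$ by one.

An integer $k$ is sent in a prefix code of length $O(\log(2+|k|))$. We write $x_n(t)$ for the estimate after all operations at time $t$.

Several ingredients are borrowed. Running means in the innovation appear in [12], search along a dense sequence in adaptive control [13], and differential quantization in [14]. Lemma 4 uses the penalty interpretation of decentralized gradient descent [15]. The property we exploit is that all local residuals vanish at $\theta$. This makes a wrong limit locally detectable. It also makes the bias of (2) proportional to the averaged noise.

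## 3. Results

Write $B_n=B_n(\theta)$, $\mathbf B=\operatorname{diag}(B_n)$, $\mathbf H=\operatorname{diag}(H_n)$ and $\mathcal L=(I-W)\otimes I_M$. Put
$$\mu=\lambda_{\min}(\mathcal L+\mathbf H),\qquad h^*=\max\{N,\ (\|\mathbf H\|+\mu)^2,\ 25/\mu^2\},\qquad \phi_t=\sqrt{\frac{2\log\log t}{t}}.$$
A null vector of $\mathcal L+\mathbf H$ must have the form $\mathbf 1\otimes v$ with $v^\top Hv=0$. Hence $\mu>0$.

**Theorem 1 (optimal rate).** *Assume (A1)–(A3) and $h_m\ge h^*$ for all large $m$. Then almost surely there are finitely many restarts, and:*

* *(a) $x_n(t)-\theta$ is $O(\phi_t)$ almost surely, and is $O_P(t^{-1/2})$.*
* *(b) The number of bits broadcast up to a time $t$ in epoch $m$ is almost surely $O(h_m\log h_m\cdot\log t)$.*
* *(c) Under (B), $E|x_n(t)-\theta|^2=O(1/t)$.*

Thus $h_m=\min(m,h)$ with $h\ge h^*$ uses $O(\log t)$ bits. If $\Theta$ is compact, $f$ is $C^1$ and $H\succ0$ throughout $\Theta$, then $h^*$ is continuous in $\theta$, so one $h$ works for all $\theta$. If $h_m\to\infty$, no tuning is needed.

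For the next theorem, let $P^H_A$ denote projection onto $A$ in the norm $(v^\top Hv)^{1/2}$. Let $\mathcal T$ be the tangent cone, that is, the closure of $\bigcup_{\lambda>0}\lambda(\Theta-\theta)$. Put
$$\xi(t)=\bar y(t)-f(\theta),\qquad w(t)=H^{-1}\sum_nB_n\xi_n(t),\qquad u(t)=P^H_{\Theta-\theta}\,w(t).$$

**Theorem 2 (efficiency).** *Assume (A1)–(A3), and let $h_m\to\infty$, however slowly. Then for every $n$:*

* *(a) $x_n(t)-\theta-u(t)$ is $o_P(t^{-1/2})$, and is $o(\phi_t)$ almost surely. The same holds for $x_n(t)-\hat\theta_t$ whenever $\hat\theta_t$ is strongly consistent.*
* *(b) $\sqrt t\,(x_n(t)-\theta)\Rightarrow P^H_{\mathcal T}Z$, where $Z\sim\mathcal N(0,H^{-1})$.*
* *(c) Almost surely, the cluster set of $(x_n(t)-\theta)/\phi_t$ is $\{v\in\mathcal T:v^\top Hv\le1\}$.*
* *(d) Under (B), $t\,E|x_n(t)-\theta|^2\to E|P^H_{\mathcal T}Z|^2$.*

*For any $g(t)\to\infty$, these conclusions can be achieved with $o(g(t)\log t)$ bits almost surely.*

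For interior $\theta$, the limit in (b) is $\mathcal N(0,H^{-1})$, which closes the gap left in [1]. On the boundary it is the usual cone limit of the centralized estimator [16].

The lower bounds hold in a much more permissive communication model. Fix an agent $n$ and allow a shared random seed, independent of $\theta$ and the observations. At each time the agent receives either nothing or a message of unlimited size. The message, and the decision to send it, may be any measurable function of the seed and all agents' observations so far. The estimate $x_n(t)$ is any measurable function of the seed, the agent's own observations, and the messages with their arrival times. Let $c_n(t)$ count the times up to $t$ at which a message arrives.

**Theorem 3 (converse).** *Let the noise be Gaussian. Let $\mathcal U$ be an open ball whose closure lies in an open subset of $\Theta$ on which $f$ is $C^1$ and $H\succ0$. Let $\bar P$ be the joint law when $\theta$ is uniform on $\mathcal U$.*

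*(a) Suppose $G_n$ has a nontrivial kernel throughout $\overline{\mathcal U}$, as it does when $M_n<M$. If $\sqrt t\,(x_n(t)-\theta)$ is tight for each $\theta\in\mathcal U$, then*
$$\lim_{\kappa\downarrow0}\limsup_{t\to\infty}\bar P\big(c_n(t)\le\kappa\log t\big)=0 .$$

*(b) Suppose $H\ne H_n$ throughout $\mathcal U$. If $\sqrt t\,(x_n(t)-\theta)\Rightarrow\mathcal N(0,H(\theta)^{-1})$ for each $\theta\in\mathcal U$, then $c_n(t)/\log t\to\infty$ in $\bar P$-probability.*

So the dependence on $t$ of both budgets is optimal, even among event-triggered protocols with a fusion center.

Besides standard inequalities, we use the following consequences of Strassen's theorem [17].

**(LIL)** Let $S_t$ be the partial sums of centered i.i.d. vectors with covariance $\Sigma$. Almost surely, $S_t/(t\phi_t)$ is bounded with cluster set $\Sigma^{1/2}\{|v|\le1\}$, and for $0<\delta<1$,
$$\limsup_{t\to\infty}\max_{(1-\delta)t\le t'\le t}\frac{|S_t-S_{t'}|}{t\phi_t}\le\sqrt{\delta\operatorname{tr}\Sigma}.$$

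Throughout, $C$ denotes a constant independent of time.

## 4. Proof of Theorem 1

### 4.1 The noise

Put $S_t=t\xi(t)$ and
$$\nu_m=2^{-m/2}+\max_{2^m\le t\le2^{m+1}}|\xi(t)|,\qquad V_m=\sum_{i=1}^m8^{i-m}\nu_i,\qquad Y_m=2^{m/2}V_m .$$
Note that $Y_m\ge1$ and $V_{m-1}\le8V_m$. Call epoch $m$ *quiet* if $\nu_m\le m^{-3}$.

**Lemma 1.**

*(i) If $E|\zeta(1)|^p<\infty$ with $p\ge2$, then $\sup_mEY_m^p<\infty$ and $P(m\text{ is not quiet})\le Cm^{3p}2^{-mp/2}$.*

*(ii) Almost surely, all large epochs are quiet, $Y_m=O(\sqrt{\log m})$, and $\sum_{i\le m}Y_i=O(m)$.*

*Proof.* The Doob and Marcinkiewicz–Zygmund inequalities give $\|\nu_m\|_p\le C2^{-m/2}$. Also
$$Y_m=\sum_{i\le m}(\sqrt2/8)^{m-i}\,2^{i/2}\nu_i .$$
The Minkowski and Markov inequalities now give (i). By (LIL), $2^{m/2}\nu_m=O(\sqrt{\log m})$, which gives the first two claims of (ii).

For the last claim, let $\Delta_k=2^{-k/2}\max_{2^k\le t\le2^{k+1}}|S_t-S_{2^k}|$. These variables are independent and bounded in $L^2$. Kolmogorov's strong law gives $\sum_{k\le m}\Delta_k=O(m)$. It remains to sum the inequality
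$$2^{i/2}\nu_i\le1+|S_1|+\sum_{k=0}^i2^{(k-i)/2}\Delta_k .\qquad\square$$

### 4.2 One epoch near $\theta$

Fix a deterministic $m_0$ with $h_{m_0-1}\ge h^*$. We will enlarge it finitely many times.

If $h_m\ge N$, at least $N-1$ exchanges follow the test, so all counters agree at the end of epoch $m$. Every epoch $m\ge m_0$ therefore starts with a common counter $j$. **Either no test fails and nobody restarts, or all agents restart at $z_{j+1}$.**

Let $X$ stack the errors $x_n-\theta$, and let $X_m=X(2^m)$. Let $\Pi$ be the Euclidean projection onto $(\Theta-\theta)^N$, and define
$$F_{\gamma,\xi}(X)=\Pi\big[(I-\mathcal L-\gamma\mathbf H)X+\gamma\mathbf B\xi\big].$$
For $\gamma=\gamma_m$ with $m\ge m_0$, we have $\mathcal L+\gamma\mathbf H\succeq\gamma\mu I$, $\mathcal L\preceq I$ and $\gamma\|\mathbf H\|\le1-\gamma\mu$. Hence $\|I-\mathcal L-\gamma\mathbf H\|\le1-\gamma\mu$, and $F_{\gamma,\xi}$ is a $(1-\gamma\mu)$-contraction.

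By (A3), as $(X,\xi)\to0$,
$$B_n(x_n)(\bar y_n-f_n(x_n))=B_n\xi_n-H_n(x_n-\theta)+o(|X|+|\xi|),$$
and clipping is inactive. After step 1, $|\tilde x_n-x_n|\le\sqrt M\,q_m$. Since $\Pi$ is nonexpansive, the update (2) takes the form
$$X^+=F_{\gamma_m,\xi(t)}(X)+\gamma_me,\qquad |e|\le\omega(\sigma)\,\sigma+\sqrt{NM}\,\gamma_m2^{-m/2}.\tag3$$
Here $\sigma=|X|+|\xi(t)|$, and $\omega$ is a deterministic nondecreasing function with $\omega(0+)=0$.

Choose $r>0$ such that $\omega(2r)\le\mu/2$ and $|f(z)-f(\theta)|\le C|z-\theta|$ for $|z-\theta|\le r$. Put $K=1+2(\|\mathbf B\|+\sqrt{NM})/\mu$, and require $Km_0^{-3}\le r$.

**Lemma 2.** *Suppose epoch $m\ge m_0$ is quiet, has no failed test, and $|X_m|\le r$. Then $|X(t)|\le|X_m|+K\nu_m$ throughout the epoch, and*
$$|X_{m+1}|\le\min\{r,\ |X_m|/8+K\nu_m\}.$$

*Proof.* When $|X|\le r$, (3) and $\Pi0=0$ give
$$|X^+|\le(1-\mu\gamma_m/2)|X|+(\mu\gamma_m/2)K\nu_m .$$
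Since $K\nu_m\le r$, the condition $|X|\le r$ persists. Now iterate, and use $(1-\mu\gamma_m/2)^{h_m}\le e^{-\mu\sqrt{h_m}/2}\le e^{-5/2}<1/8$. $\square$

### 4.3 The search stops

There is a constant $K_1$ with the following property. If all $x_n$ and $x_n^o$ lie within distance $d\le r$ of $\theta$, then the left side of (1) in epoch $m$ is at most $K_1(d+\nu_m)$. Put $\epsilon=\min(r,1/(8K_1))$, and require $m_0\ge8K/\epsilon$.

Call epoch $m$ *locked* if no test fails in it and $|X_m|\le\epsilon/a^2$, where $a=\max_na_n\le m$ is taken at the time of the test. Call an index $j$ *good* if $\sqrt N|z_j-\theta|\le\epsilon$. There is an integer $k_0$ such that any $k_0$ consecutive indices include a good one.

**Lemma 3.** *For $m_0$ large enough and $m\ge m_0$:*

*(a) If $m$ is locked and $m,m+1$ are quiet, then $m+1$ is locked.*

*(b) If $m$ ends with a restart at a good index and $m+1$ is quiet, then $m+1$ is locked.*

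*(c) Suppose $|X_m|\le r$, epochs $m,\dots,m'$ are quiet with no failed test, and $8^{m-m'}r\le\epsilon/(2m'^2)$. Then $m'$ is locked.*

*Proof.* (a) Both $\nu_m$ and $\nu_{m+1}$ are at most $m^{-3}\le\epsilon/(8Ka^2)$. Lemma 2 gives $|X_{m+1}|\le\epsilon/(4a^2)\le\epsilon/(a+1)^2$. At the next test $x_n^o=x_n(2^m)$. The left side of (1) is therefore at most $2K_1\epsilon/a^2\le(a+1)^{-2}$, and every test passes.

(b) All ages equal $1$, $x_n^o=x_n$, and $|X_{m+1}|\le\epsilon$. The left side of (1) is at most $2K_1\epsilon<1$.

(c) Iterating Lemma 2 gives
$$|X_{m'}|\le8^{m-m'}r+K\sum_{i=m}^{m'-1}8^{i+1-m'}i^{-3}\le\frac{\epsilon}{2m'^2}+\frac{C}{m'^3}.$$
This is at most $\epsilon/m'^2$ once $m_0\ge2C/\epsilon$. $\square$

Lemmas 2 and 3(a) have the following consequence. If $m_*\ge m_0$ is locked and epochs $m_*,\dots,m$ are quiet, then
$$|X(t)|\le8^{m_*-m}r+8KV_m\qquad(2^m\le t\le2^{m+1}).\tag4$$

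**Proof of Theorem 1(a).** Fix a sample path on which Lemma 1(ii) holds. If there were infinitely many restarts, the common counter would take every large value, including arbitrarily late good ones. Lemma 3(a),(b) would then forbid further restarts, a contradiction.

So in all large epochs $m$, every test passes and $a_n\ge m/2$. We use the three terms of (1) in turn.

* The third term shows that $x_n(2^m)$ has summable increments, so it converges to some $x_n^\infty\in\Theta$.
* The second gives $x_n^\infty=\sum_lW_{nl}x_l^\infty$, so the limits coincide by connectedness.
* The first gives $f_n(x_n^\infty)=f_n(\theta)$ for every $n$.

By (A2), the common limit is $\theta$. Lemma 3(c) now shows that all large epochs are locked. Since $V_m\ge2^{-m/2}$, (4) gives
$$|X(t)|\le9KV_m\qquad(2^m\le t\le2^{m+1})\tag5$$
for all large $m$. Lemma 1 completes the proof.

**Proof of Theorem 1(b).** Consider a round in a large epoch $m$. Before the broadcast, $\tilde x_n$ is within $\sqrt Mq_{m-1}$ of the estimate encoded in the preceding round. By (5), $|x_n-\tilde x_n|\le CV_m$, so $|v_n|\le Ch_mY_m$. The counters are bounded along the path. The round therefore costs $O(\log h_m+Y_m)$ bits. By Lemma 1(ii), the total through epoch $m$ is $O(mh_m\log h_m)$.

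### 4.4 Mean squared error

Assume (B), with $p\le4$ without loss of generality. We show that **the family $t|X(t)|^2$ is uniformly integrable**, which implies Theorem 1(c).

Each update increases $\max_n|x_n-\theta|$ by at most $1+\sqrt M$, and $j_n\le m+1$ through epoch $m$. Hence, deterministically,
$$|X(t)|\le Cm^2\qquad(t\le2^{m+1}).\tag6$$

Suppose a quiet epoch $i\ge m_0$ has no failed test and all ages are at least $a_*$. By (1) and connectedness, the quantities $|x_n-x_1|$ and $|f_n(x_n)-f_n(\theta)|$ at the test are $O(a_*^{-2}+m_0^{-3})$. For large $a_*$ and $m_0$, uniform continuity makes $|f(x_1)-f(\theta)|$ small. The last condition in (B) then makes $|x_1-\theta|$ small. We can therefore fix $a_*$ and $m_0$ so that these conditions force $|X_i|\le r$.

Let $t$ lie in epoch $m>m_0$, and put
$$\ell=a_*+1+\lceil\log_8(2rm^2/\epsilon)\rceil .$$
By the preceding paragraph and Lemma 3(c), any $\ell$ consecutive quiet epochs in $[m_0,m]$ without a failed test end in a locked epoch.

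Let $L$ be the last non-quiet epoch in $(m_0,m]$, with $L=m_0$ if there is none. Suppose first that $m\ge L+k_0\ell+1$, and consider the $k_0$ blocks of $\ell$ epochs following $L$. Either some block has no failed test, or there are $k_0$ restarts with consecutive indices, one of them good. In both cases some epoch in $(L,L+k_0\ell+1]$ is locked, and (4) applies. If instead $m<L+k_0\ell+1$, use (6). Since $8^{k_0\ell}\le Cm^{2k_0}$, we obtain in all cases
$$|X(t)|\le8KV_m+Cm^{2k_0+2}\,8^{L-m}.$$
By Lemma 1(i),
$$E\,64^{L-m}\le64^{m_0-m}+C\sum_{i\le m}64^{i-m}i^{3p}2^{-ip/2}\le Cm^{3p}2^{-mp/2}.$$
Since $p>2$, the variable $\sqrt t\,|X(t)|$ is at most $CY_m$ plus a term tending to zero in $L^2$. As $Y_m$ is bounded in $L^p$, uniform integrability follows. $\square$

## 5. Proof of Theorem 2

Put $U(t)=\mathbf 1\otimes u(t)$. Since $0\in\Theta-\theta$, we have $|U(t)|\le C|\xi(t)|$.

**Lemma 4.** *Let $\gamma=\gamma_i$ with $i\ge m_0$. The fixed point $X^\gamma$ of $F_{\gamma,\xi(t)}$ satisfies $|X^\gamma-U(t)|\le C\sqrt\gamma\,|\xi(t)|$.*

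*Proof.* Drop $t$ from the notation and put $D=X^\gamma-U$. The variational inequality for $\Pi$ gives
$$\langle\gamma^{-1}\mathcal LX^\gamma+\mathbf HX^\gamma-\mathbf B\xi,\ D\rangle\le0 .$$
Since $\mathcal LU=0$, this reads
$$D^\top(\gamma^{-1}\mathcal L+\mathbf H)D\le\langle\mathbf B\xi-\mathbf HU,\ D\rangle.\tag7$$
Let $\bar x$ be the mean of the blocks of $X^\gamma$. It lies in $\Theta-\theta$ by convexity. Write $D=\mathbf 1\otimes(\bar x-u)+D_\perp$.

The first summand contributes $\langle H(w-u),\bar x-u\rangle\le0$ to the right side of (7), by the definition of $u$. So the right side is at most $C|\xi||D_\perp|$.

The left side is at least $\gamma^{-1}\lambda_2(I-W)|D_\perp|^2$, where $\lambda_2>0$ is the second smallest eigenvalue. Hence $|D_\perp|\le C\gamma|\xi|$. The left side is also at least $\mu|D|^2$, so $|D|^2\le C\gamma|\xi|^2$. $\square$

**Part (a).** Fix $\delta\in(0,1/2)$. For $t$ in a large epoch $m$, put
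$$s=\lceil(1-\delta)t\rceil,\qquad \Omega_\delta(t)=\max_{s\le t'\le t}|\xi(t')-\xi(t)|.$$
The rounds in $(s,t]$ belong to epochs $m-1$ and $m$, and almost surely there is no restart there for large $m$. One of these epochs, say $i$, covers at least half of $(s,t]$. It contributes at least $\delta h_i/8-1$ rounds, each with gain $h_i^{-1/2}$. So the sum $\Gamma_t$ of the gains in $(s,t]$ tends to infinity.

Compare each of these rounds with the frozen map $F_{\gamma,\xi(t)}$. By (3), (5), $V_m\to0$ and $\gamma_m\to0$, almost surely and uniformly over these rounds,
$$|X^+-X^\gamma|\le(1-\mu\gamma)|X-X^\gamma|+\gamma\big(\|\mathbf B\|\Omega_\delta(t)+o(V_m)\big).$$
The gain changes at most once. By Lemma 4, both fixed points lie within $C\sqrt{\gamma_{m-1}}\,V_m=o(V_m)$ of $U(t)$. Iterating from time $s$ gives
$$|X(t)-U(t)|\le Ce^{-\mu\Gamma_t}V_m+C\Omega_\delta(t)+o(V_m)=C\Omega_\delta(t)+o(V_m)\tag8$$
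almost surely, with $C$ independent of $\delta$.

Next,
$$\Omega_\delta(t)\le\frac2t\max_{s\le t'\le t}|S_t-S_{t'}|+2\delta|\xi(t)|.$$
Doob's inequality gives $\|\sqrt t\,\Omega_\delta(t)\|_2\le C\sqrt\delta$. By (LIL), $\limsup\Omega_\delta(t)/\phi_t\le C\sqrt\delta$ almost surely. By Lemma 1, $V_m$ is $O_P(t^{-1/2})$ and almost surely $O(\phi_t)$. Letting $\delta\downarrow0$ along a sequence in (8) proves the first assertion.

Now suppose $\hat v=\hat\theta_t-\theta\to0$. Comparing the least squares criterion at $\hat\theta_t$ and at $\theta$ gives $|f(\hat\theta_t)-f(\theta)|\le C|\xi|$. By (A3), eventually $|\hat v|\le C|\xi|$.

Let $G$ stack the matrices $G_n(\theta)$. Uniformly over feasible $|v|\le C|\xi|$, the criterion at $\theta+v$ equals $Q(v)+o(|\xi|^2)$, where $Q(v)=|R^{-1/2}(\xi-Gv)|^2$. The minimizer of $Q$ on $\Theta-\theta$ is $u$. Hence
$$(\hat v-u)^\top H(\hat v-u)\le Q(\hat v)-Q(u)\le o(|\xi|^2).$$
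Thus $\hat v-u=o(|\xi|)$, which proves the second assertion.

**Parts (b)–(d).** As $\lambda\to\infty$, the closed convex sets $\lambda(\Theta-\theta)$ increase to a dense subset of $\mathcal T$. So $P^H_{\lambda(\Theta-\theta)}\to P^H_{\mathcal T}$ pointwise. The convergence is locally uniform because the projections are nonexpansive. Moreover,
$$\lambda u(t)=P^H_{\lambda(\Theta-\theta)}(\lambda w(t)),$$
and $w(t)$ is a mean of centered i.i.d. vectors with covariance $H^{-1}$.

Taking $\lambda=\sqrt t$ and applying the central limit theorem gives (b). Taking $\lambda=1/\phi_t$ and applying (LIL) gives the cluster set $P^H_{\mathcal T}\{v:v^\top Hv\le1\}$. This is the set in (c), since the projection fixes $\mathcal T$ and does not increase the $H$-norm. Part (d) follows from (b) and the uniform integrability in §4.4.

Finally, given $g$, choose $h_m\to\infty$ with $h_m^2\le\inf_{t\ge2^m}g(t)$ for large $m$, and apply Theorem 1(b). $\square$

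## 6. Proof of Theorem 3

For $s<t$, let $\mathcal D_{s,t}$ consist of the seed, all observations up to time $s$, and agent $n$'s observations up to time $t$. Let $\mathcal S_{s,t}$ be the event that agent $n$ receives no message in $(s,t]$; we then call the interval *silent*. Let $\check x_{s,t}$ be the estimate the agent would output at time $t$ if it received nothing in $(s,t]$. This is a function of $\mathcal D_{s,t}$, and it equals $x_n(t)$ on $\mathcal S_{s,t}$.

**Part (a).** Fix $A>0$ and positive integers $J,k$. Let $t=2^i$ and $s=2^{i-k}$, with $i\to\infty$. By compactness, $\mathcal U$ has a finite Borel partition such that each piece has a unit vector $v$ with $|G_n(\theta)v|\le2^{-k/2}$ throughout the piece. Put
$$\theta_j=\theta+3jAv/\sqrt t\qquad(0\le j<J).$$
The Kullback–Leibler divergence between the laws of $\mathcal D_{s,t}$ under $\theta_j$ and under $\theta$ is at most
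$$Ct|f_n(\theta_j)-f_n(\theta)|^2+Cs|f(\theta_j)-f(\theta)|^2\le CJ^2A^22^{-k}+o(1),$$
uniformly in $\theta$.

Let $\pi_t(\theta)=P_\theta(\sqrt t\,|\check x_{s,t}-\theta|\le A)$. The $J$ events $\{\sqrt t\,|\check x_{s,t}-\theta_j|\le A\}$ are disjoint, so Pinsker's inequality gives
$$\sum_j\pi_t(\theta_j)\le1+CJ^2A2^{-k/2}+o(1).$$
Integrate over each piece. Since $0\le\pi_t\le1$, a translation tending to zero changes each integral by $o(1)$. Therefore
$$\limsup_i\bar P(\mathcal S_{s,t})\le\limsup_t\bar P\big(\sqrt t\,|x_n(t)-\theta|>A\big)+\frac1J+CJA2^{-k/2}.$$
The first term on the right tends to zero as $A\to\infty$, by tightness, the reverse Fatou lemma and dominated convergence. Given $\eta>0$, choose $A$, then $J$, then $k$, so that the right side is at most $\eta$.

Among the intervals $(2^{k(j-1)},2^{kj}]$ contained in $[1,t]$, the expected fraction of silent ones is then at most $\eta+o(1)$. By Markov's inequality,
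$$\bar P\Big(c_n(t)\ge\tfrac12\lfloor k^{-1}\log_2t\rfloor\Big)\ge1-2\eta-o(1).$$
This proves (a).

**Part (b).** Put $D_t=\sqrt t\,(x_n(t)-\theta)$ and $Z_t=\sqrt t\,w(t)$. Under $P_\theta$, $Z_t$ has law $\mathcal N(0,H^{-1})$. We first show that
$$D_t-Z_t\to0\quad\text{in }\bar P\text{-probability}.\tag9$$
The argument follows Bickel's characteristic function proof of the convolution theorem, in its almost-everywhere form (compare [18, Ch. 8]).

Let $\chi_t(\theta,\lambda)=E_\theta e^{i\lambda^\top D_t}$. By hypothesis it converges boundedly on $\mathcal U$ to $\chi(\theta,\lambda)=e^{-\lambda^\top H(\theta)^{-1}\lambda/2}$, which is continuous in $\theta$. Hence for fixed $\lambda$ and $v$,
$$\chi_t(\,\cdot+v/\sqrt t,\lambda)\to\chi(\cdot,\lambda)\quad\text{in }L^1(\mathcal U).$$
Every subsequence therefore has a further subsequence along which this convergence holds at almost every $\theta$, for all rational $\lambda$ and $v$. Fix such a $\theta$.

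For the first $t$ observations, the likelihood ratio of $P_{\theta+v/\sqrt t}$ to $P_\theta$ is
$$\exp\big(d_t^\top R^{-1}\sqrt t\,\xi(t)-\tfrac12d_t^\top R^{-1}d_t\big),\qquad d_t=\sqrt t\,\big(f(\theta+v/\sqrt t)-f(\theta)\big)\to Gv .$$
Since $\sqrt t\,\xi(t)\sim\mathcal N(0,R)$, this ratio differs by $o(1)$ in $L^1(P_\theta)$ from the uniformly integrable variable $\exp(v^\top HZ_t-\frac12v^\top Hv)$. Thus any weak limit $(D,Z)$ of the tight sequence $(D_t,Z_t)$ along our subsequence satisfies
$$E\,e^{i\lambda^\top D+v^\top HZ}=\exp\big(i\lambda^\top v+\tfrac12v^\top Hv-\tfrac12\lambda^\top H^{-1}\lambda\big).$$
This identity extends to real $\lambda,v$ by continuity, and to complex $v$ by analyticity. Taking $v=-iH^{-1}\lambda$ gives $Ee^{i\lambda^\top(D-Z)}=1$ for all $\lambda$, so $D=Z$. Dominated convergence in $\theta$ and the subsequence principle give (9).

Now let $t\to\infty$ with $\limsup s/t<1$. Given $\theta$, write $Z_t=Z'+Z''$, where
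$$Z''=t^{-1/2}H^{-1}\sum_{l\ne n}\ \sum_{s<t'\le t}B_l\zeta_l(t').$$
Then $Z'$ is a function of $\mathcal D_{s,t}$. The vector $Z''$ is independent of $\mathcal D_{s,t}$ and Gaussian, with nonzero covariance $(1-s/t)H^{-1}(H-H_n)H^{-1}$. Conditioning on $\mathcal D_{s,t}$ gives, for large $t$,
$$P_\theta\big(\mathcal S_{s,t},\ |D_t-Z_t|\le\delta\big)\le\sup_zP_\theta(|Z''-z|\le\delta)\le\min(1,C_\theta\delta).$$
Integrate over $\theta$, use (9), and let $\delta\downarrow0$. This shows $\bar P(\mathcal S_{s,t})\to0$.

Fix $k$ and apply this to the intervals $(\lfloor2^{(j-1)/k}\rfloor,\lfloor2^{j/k}\rfloor]$. Among those with $j\le k\log_2t$, the expected fraction of silent ones tends to zero. Hence $\bar P(c_n(t)\ge\frac k2\log_2t)\to1$. Since $k$ is arbitrary, (b) follows. $\square$

## 7. Extensions and scope

**Exponential families.** Apart from the comparison with $\hat\theta_t$, Sections 4 and 5 use only four properties of the gains:

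* $B_n(\cdot)$ is continuous at $\theta$;
* $H_n=B_nG_n(\theta)$ is symmetric and positive semidefinite;
* $H\succ0$;
* $\operatorname{Cov}(\sum_nB_n\zeta_n)=H$.

In the setting of [4], let $y_n$ be the sufficient statistic, let $f_n$ be the gradient of the log-partition function, and take $B_n\equiv I$. All four properties hold, and $H$ is the Fisher information. So the Cramér–Rao covariance is attained with $o(g(t)\log t)$ bits and without exchanging matrices.

**Random link failures.** Suppose each edge is available in each time slot with a fixed positive probability, independently over time. Pending messages are delivered whenever the edge is available, and agents use what they have received. A message for a round of epoch $m$ is already determined at the end of the preceding round, at least $2^m/m-1$ slots earlier. By Borel–Cantelli, only finitely many messages arrive late. The pathwise arguments then apply with a random $m_0$. All conclusions of Theorems 1 and 2 other than the mean squared error statements carry over.

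**Scope.** The results are asymptotic in $t$ for a fixed model and network. The restart phase may be very long, and we do not optimize the dependence on $M$ or $N$. Assumption (A3) includes continuity of the Jacobian at $\theta$, which [1] assumes for its Theorem 4.2 but does not list for its Theorem 4.1.
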